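\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathcal{T}}
\newcommand{\E}{\mathrel{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Omega-limit sets of continuous maps of the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agronsky and Ceder asked which subsets of a cube are $\omega$-limit sets of continuous maps. We show that already for plane continua this problem contains every analytic equivalence relation. Given such a relation $E$ on Cantor space, we construct continua $H_a$, depending continuously on $a$, such that $H_a\cup(-H_b)$ is an $\omega$-limit set if and only if $a\E b$. The same is true for triangular maps. The unions can be chosen to be arcwise connected, or to be closures of regions between two graphs with a single discontinuity. In particular, in no dimension greater than one is there a Borel characterisation of the continua that are $\omega$-limit sets.
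\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $f$ be a continuous self-map of a compact metric space $X$. The \emph{$\omega$-limit set} of a point $z\in X$ is
\[
\omega_f(z)=\bigcap_{n\geq 0}\overline{\{f^i(z): i\geq n\}}.
\]
It is compact, and $f$ maps it onto itself. We say that $f$ is \emph{transitive} if $\omega_f(z)=X$ for some $z$. When $X$ has no isolated points, this holds if and only if the forward images of each non-empty open set have dense union.

The $\omega$-limit sets of interval maps are completely understood. They are the non-empty nowhere dense compact sets and the finite unions of non-degenerate compact intervals \cite{ABCP,BS}. In 1991 Agronsky and Ceder \cite{AC1} asked for a description in higher dimensions. They proved that finite unions of non-degenerate locally connected continua are $\omega$-limit sets \cite{AC2}, and they conjectured that a continuum is the $\omega$-limit set of one of its own points, for some map, exactly when it is arcwise connected. Babilonov\'a \cite{Ba} and Jim\'enez L\'opez and Sm\'{\i}tal \cite{JS1} showed that the conjecture is false, and no criterion has taken its place.

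The problem has also been studied for \emph{triangular} maps, which are continuous maps of the form $(x,y)\mapsto(f_1(x),f_2(x,y))$. Kolyada and Snoha \cite{KS} described the $\omega$-limit sets that lie in one vertical line, and Garc\'{\i}a Guirao \cite{GG} has recently studied those that lie in finitely many. Jim\'enez L\'opez and Sm\'{\i}tal \cite{JS2} dealt with locally connected continua. They also found two similar continua of which just one is an $\omega$-limit set of a triangular map, and suggested that a characterisation for general continua would be difficult.

The question we consider is this: \emph{can the continua that are $\omega$-limit sets be characterised?} We show that, in the sense of descriptive set theory, they cannot, either for continuous maps or for triangular maps. It is convenient to work in the cube $Q_d=[-2,2]^d$.

\begin{definition}
A subset $K$ of $Q_d$ is an \emph{$\omega_d$-set} if $K=\omega_f(z)$ for some continuous map $f:Q_d\to Q_d$ and some $z\in Q_d$. If $d=2$ and $f$ can be chosen to be triangular, then $K$ is a \emph{triangular $\omega_2$-set}.
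\end{definition}

We give spaces of compact sets the Hausdorff metric, we write $\N=\{0,1,2,\dots\}$, and we refer to \cite{Ke} for descriptive set theory. Since
\[
\omega_f(z)=\lim_{n\to\infty}\lim_{l\to\infty}\{f^i(z): n\leq i\leq l\},
\]
the map $(f,z)\mapsto\omega_f(z)$ is Borel. Hence the $\omega_d$-sets form an analytic family, and so do the triangular $\omega_2$-sets. This is why only analytic relations can appear in the results below.

\subsection{Continua with interior}
Every nowhere dense continuum in $Q_2$ is an $\omega_2$-set \cite{AC1}, so for continuous maps the question is about continua with interior points. The following is our main result. We write $-H=\{-z:z\in H\}$.

\begin{theorem}\label{theo:main}
Let $E$ be an analytic equivalence relation on $2^\N$. There is a continuous map $a\mapsto H_a$ from $2^\N$ to the continua in $[0,1]\times[-2,2]$ such that each set $K(a,b)=H_a\cup(-H_b)$ is a continuum equal to the closure of its interior, and the following are equivalent:
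\begin{enumerate}[label=\emph{(\roman*)}]
\item $a\E b$;
\item $K(a,b)$ admits a transitive map;
\item $K(a,b)$ is a triangular $\omega_2$-set;
\item $K(a,b)$ is an $\omega_2$-set.
\end{enumerate}
Moreover, we can arrange for either one of the following to hold:
\begin{enumerate}[label=\emph{(\alph*)}]
\item every $K(a,b)$ is the closure of a set $\{(x,y):0<|x|<1,\ v(x)<y<v(x)+|x|\}$, where $v$ is bounded and continuous on $[-1,1]\setminus\{0\}$;
\item every $K(a,b)$ is arcwise connected.
\end{enumerate}
\end{theorem}

Thus, to decide whether two thickened oscillating curves fit together to form an $\omega$-limit set is as hard as any classification problem given by an analytic equivalence relation. For example, let $E$ be eventual equality of sequences of points of Cantor space. Kechris and Louveau \cite{KL} showed that this relation is not Borel reducible to the orbit relation of a Borel action of a Polish group. So there is no Borel way of attaching invariants to the two halves such that the union is an $\omega_2$-set exactly when the invariants agree. This applies whether the invariants are numbers, countable structures up to isomorphism, or points up to such an action.

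\subsection{Triangular maps}
For triangular maps the same phenomenon occurs without interior points.

\begin{theorem}\label{theo:thin}
Let $E$ be an analytic equivalence relation on $2^\N$. There is a continuous map $a\mapsto H_a$ such that each $K(a,b)=H_a\cup(-H_b)$ is a continuum, equal to the closure of the graph of a continuous function $[-1,1]\setminus\{0\}\to[-1,1]$, and statements \emph{(i)}, \emph{(ii)} and \emph{(iii)} of Theorem~\ref{theo:main} are equivalent.
\end{theorem}

\subsection{Higher dimensions}
Our last result gives the exact complexity of the problem in every dimension greater than one.

\begin{theorem}\label{theo:complete}
For each $d\geq2$, the continua that are $\omega_d$-sets form a complete analytic family. So do the continua that are triangular $\omega_2$-sets. No Borel family agrees with any of these families on the arcwise connected continua.
\end{theorem}

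For disconnected plane sets, failure of the Borel property is already implicit in \cite{KS}. The union of a vertical segment and a disjoint, non-empty, totally disconnected compact subset of the same line is an $\omega$-limit set exactly when that subset is uncountable, and uncountability is not a Borel condition. It is, however, a perfectly usable one. This is our reason for encoding all analytic equivalence relations rather than proving Theorem~\ref{theo:complete} alone.

Several earlier ideas are related to the proofs. Awartani \cite{Aw} constructed compactifications of a ray, with an arc as remainder, none of which maps onto another. Camerlo \cite{Ca} proved that being a continuous image is a universal analytic quasi-order on continua. Mutual surjections are not enough for our purpose, since they may pull both halves steadily away from their common limit segment. Short and Sixsmith \cite[Examples 4.6 and 4.7]{SS}, studying escaping sets, define a map of a thickened oscillating curve by reparametrising its core, and obtain an obstruction by following paths stretched along the curve. We use versions of both devices. The two substantial results that we quote are a normal form of Louveau and Rosendal \cite{LR} and an extension theorem of Alsed\`a, Kolyada, Llibre and Snoha \cite{AKLS}.

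\subsection{Structure of the paper}
In Section~\ref{sec:zigzag} we encode trees by interval maps, and in Section~\ref{sec:continua} we use these maps to define $H_a$. Section~\ref{sec:exist} constructs a transitive triangular map when $a\E b$, and Section~\ref{sec:obstruct} shows that otherwise there is no transitive map at all. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Zigzag functions}\label{sec:zigzag}

Let $I=[-1,1]$. Let $\mu:I\to I$ be the odd continuous function that maps
\[
[-1,-\tfrac35],\qquad[-\tfrac15,\tfrac15],\qquad[\tfrac35,1]
\]
affinely onto $I$, reversing the orientation of the middle interval only, and that is constant on each of the two intervals between them. For $g\in\N$, there are $3^g$ intervals, of length $2\cdot5^{-g}$, that $\mu^g$ maps affinely onto $I$. We call them the \emph{cylinders of level $g$}. The points that lie in a cylinder of every level form a symmetric Cantor set $C$, with $\mu(C)=C$.

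A \emph{gap} is the closure of a component of $I\setminus C$. Its \emph{generation} is the largest level of a cylinder containing it. The cylinders of level $g$ and the $3^g-1$ gaps of generation less than $g$ tile $I$. If $J$ is a gap of generation $g$, then $\mu^r$ maps $J$ affinely onto a gap of generation $g-r$ when $r\leq g$, and onto one of the points $\pm1$ when $r>g$. We write $\lambda_J$ for the increasing affine bijection from $I$ to $J$.

Suppose that for each gap $J$ we are given a continuous map $\chi_J:I\to I$ that fixes $-1$ and $1$. Then there is a continuous self-map of $I$ that equals the identity on $C$ and equals $\lambda_J\circ\chi_J\circ\lambda_J^{-1}$ on each $J$. We call it the \emph{gap map with pieces $\chi_J$}. It maps every gap and every cylinder onto itself. It is odd if the pieces are odd and depend only on the generation.

A \emph{tree} is a non-empty set $S$ of finite sequences from $\N$ that is closed under taking initial segments. If $(g)\in S$, then $S_g$ denotes the tree $\{s:(g)^\frown s\in S\}$. In this section all trees have finite height, and $L\geq3$ is an odd integer. Let $T_L$ be the Chebyshev polynomial of degree $L$. It is odd, it fixes $\pm1$, and $I$ is the union of $L$ intervals, its \emph{laps}, each of which it maps homeomorphically onto $I$.

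We define $Z_S=Z_{S,L}$ by induction on the height of $S$. Call a gap of generation $g$ \emph{active} if $(g)\in S$. Then $Z_S$ is the gap map whose piece is $Z_{S_g}\circ T_L$ on an active gap of generation $g$, and the identity on any other gap. All these maps are odd. So, for an active gap $J$ of generation $g$ and \emph{either} affine bijection $\lambda:I\to J$, we have
\begin{equation}\label{eq:Z}
Z_S\circ\lambda=\lambda\circ Z_{S_g}\circ T_L.
\end{equation}

Given $\beta=(\beta_0,\beta_1,\dots)\in\N^\N$, let $\beta'=(\beta_1,\beta_2,\dots)$. There are odd continuous maps $h_\beta:I\to I$, fixing $\pm1$, such that
\begin{equation}\label{eq:h}
h_\beta=\mu^{\beta_0}\circ\hat h_\beta,\quad\text{where $\hat h_\beta$ is the gap map with all pieces equal to $h_{\beta'}$.}
\end{equation}
To see this, start with the identity for every $\beta$ and apply \eqref{eq:h} repeatedly. The process converges uniformly, because each map $\mu^{\beta_0}\circ\lambda_J$ has Lipschitz constant at most $\frac15$.

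For a finite sequence $s$, we write $s+\beta$ for the sequence $(s_i+\beta_i)_i$ of the same length. The point of the next lemma is that $h_\beta$ depends on neither $L$ nor the trees.

\begin{lemma}\label{lem:lift}
Suppose that $S$ and $S'$ are trees such that $s+\beta\in S$ for all $s\in S'$. Then there is a gap map $\hat\chi$ such that $\chi=\mu^{\beta_0}\circ\hat\chi$ satisfies $h_\beta\circ Z_S=Z_{S'}\circ\chi$.
\end{lemma}
\begin{proof}
We use induction on the height of $S'$. On $C$ both sides equal $\mu^{\beta_0}$, whichever gap map we choose. Let $J$ be a gap of generation $g$, and put $g'=g-\beta_0$.

If $g'<0$ or $(g')\notin S'$, then $Z_{S'}$ is the identity on $\mu^{\beta_0}(J)$, and we take $\hat\chi=\hat h_\beta\circ Z_S$ on $J$. This is the only case that arises when $S'$ has height zero.

Otherwise $(g)\in S$, and the inductive hypothesis applies to $S_g$, $S'_{g'}$ and $\beta'$. It gives a map $\chi_1$, fixing $\pm1$, with $h_{\beta'}\circ Z_{S_g}=Z_{S'_{g'}}\circ\chi_1$. Define the piece $\chi_J$ to be $(T_L|_\Lambda)^{-1}\circ\chi_1\circ T_L$ on each lap $\Lambda$. It fixes the end points of the laps, so it is continuous, and $T_L\circ\chi_J=\chi_1\circ T_L$. The map $\lambda=\mu^{\beta_0}\circ\lambda_J$ is an affine bijection onto a gap of generation $g'$. By \eqref{eq:Z} and \eqref{eq:h},
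\[
h_\beta\circ Z_S\circ\lambda_J
=\lambda\circ h_{\beta'}\circ Z_{S_g}\circ T_L
=\lambda\circ Z_{S'_{g'}}\circ T_L\circ\chi_J
=Z_{S'}\circ\lambda\circ\chi_J
=Z_{S'}\circ\chi\circ\lambda_J. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
For each $j\in\N$ there is $\alpha_j\in\N$ such that, for all $S$ and $L$, the interval $I$ can be divided into at most $L^{\alpha_j}$ intervals on each of which $Z_{S,L}$ varies by at most $2\cdot5^{-j}$.
\end{lemma}
\begin{proof}
Take $\alpha_0=0$. To pass from $j$ to $j+1$, tile $I$ by the cylinders of level $j+1$ and the gaps between them. The cylinders need no subdivision. Each $\lambda_J$ contracts by a factor of at least $5$, so each gap needs at most $L\cdot L^{\alpha_j}$ intervals. This follows from \eqref{eq:Z} for an active gap, and from the case of the tree of height zero for any other gap. Since $L\geq3$, we can take $\alpha_{j+1}=\alpha_j+j+3$.
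\end{proof}

We now show how to recover information about $S$ from $Z_S$. Let $v$ be a continuous real function on a compact interval, and let $D$ be a non-degenerate compact interval. A \emph{crossing of $D$ by $v$} is a compact interval $A$ such that $v$ maps the two end points of $A$ onto the two end points of $D$, and the interior of $A$ into the interior of $D$. Every interval whose image contains $D$ contains a crossing of $D$. Distinct crossings of $D$ have disjoint interiors, and by uniform continuity there are only finitely many of them.

Let $N$ be a positive integer. A crossing of $D_0$ is \emph{$N$-rich for $(D_0,\dots,D_j)$} if either $j=0$, or it contains at least $N$ crossings of $D_1$ that are $N$-rich for $(D_1,\dots,D_j)$.

\begin{lemma}\label{lem:read}
Let $D_0,\dots,D_j\subset I$ be intervals, and suppose that positive integers $N,G_1,\dots,G_j$ satisfy
\begin{equation}\label{eq:size}
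|D_i|>2\cdot5^{-G_i}\quad\text{and}\quad N\geq2\cdot3^{G_i}+2,\quad\text{for}\quad 1\leq i\leq j.
\end{equation}
If $Z_S$ has a crossing that is $N$-rich for $(D_0,\dots,D_j)$, then $S$ contains a sequence $(g_1,\dots,g_j)$ with $g_i<G_i$ for each $i$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. There are $N$ crossings of $D_1$ that are $N$-rich for $(D_1,\dots,D_j)$. Tile $I$ by the cylinders of level $G_1$ and the gaps between them. Fewer than $2\cdot3^{G_1}$ of the crossings have an end point of a tile in their interior. None lies in one of the cylinders, as these are invariant and shorter than $D_1$. At most one lies in an inactive gap, since such a crossing equals $D_1$. Hence one of them, $A$ say, lies in an active gap $J$ of generation $g_1<G_1$.

The intervals $D_1,\dots,D_j$ then lie in $J$; put $D_i'=\lambda_J^{-1}(D_i)$. By \eqref{eq:Z}, $\lambda_J^{-1}(A)$ is a crossing by $Z_{S_{g_1}}\circ T_L$ that is $N$-rich for $(D_1',\dots,D_j')$. This function takes the values $\pm1$ at the end points of the laps, so $\lambda_J^{-1}(A)$ lies in a single lap. Its image under $T_L$ is therefore a crossing by $Z_{S_{g_1}}$ that is $N$-rich for $(D'_1,\dots,D'_j)$. Since $|D_i'|\geq|D_i|$, the inductive hypothesis gives $(g_2,\dots,g_j)\in S_{g_1}$ with $g_i<G_i$.
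\end{proof}

\begin{lemma}\label{lem:pull}
Let $h:I\to I$ be continuous. There are positive integers $G_1,G_2,\dots$ such that the following holds for each $j\geq1$ and all $L$ that are sufficiently large in terms of $h$ and $j$. Suppose that $S$ contains the sequence of $j$ zeros, that $u,\kappa:A\to I$ are continuous functions on a compact interval with $\kappa(A)=I$, and that
\[
|h\circ u-Z_{S,L}\circ\kappa|<5^{-j-1}\quad\text{on } A.
\]
Then $u$ has a crossing that is $N$-rich for $(D_0,\dots,D_j)$, for some $N$ and some intervals $D_i\subset I$ that satisfy \eqref{eq:size}.
\end{lemma}
\begin{proof}
Let $\lambda(y)=(y+2)/5$, which maps $I$ onto the gap $[\frac15,\frac35]$ of generation zero. Put $B_i=\lambda^i([-\frac45,\frac45])$.

We claim that, for $j\geq 0$ and $S$, $\kappa$ as in the statement, every continuous $v:A\to\R$ with $|v-Z_S\circ\kappa|<5^{-j-1}$ has a crossing that is $L$-rich for $(B_0,\dots,B_j)$. Since $v(A)\supset B_0$, there is a crossing $A'$ of $B_0$, and this proves the claim for $j=0$. Let $j\geq1$. At the end points of $A'$, the function $Z_S\circ\kappa$ takes one value below $-\frac35$ and one above $\frac35$. So does $\kappa$, because $Z_S$ preserves both $[-\frac35,1]$ and $[-1,\frac35]$. Hence $\kappa(A')\supset\lambda(I)$. For each lap $\Lambda$ of $T_L$, choose a crossing $A_\Lambda\subset A'$ of $\lambda(\Lambda)$ by $\kappa$. These $L$ intervals have disjoint interiors. The function $\kappa_\Lambda=T_L\circ\lambda^{-1}\circ\kappa$ maps $A_\Lambda$ onto $I$, and \eqref{eq:Z} gives
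\[
|\lambda^{-1}\circ v-Z_{S_0}\circ\kappa_\Lambda|<5^{-j}\quad\text{on }A_\Lambda.
\]
By induction, each $A_\Lambda$ contains a crossing by $v$ that is $L$-rich for $(B_1,\dots,B_j)$. This proves the claim.

Next we observe that a crossing $A'$ of $B_i$ by $h\circ u$ is also a crossing by $u$ of an interval $D$, where $D$ is itself a crossing of $B_i$ by $h$. Indeed, $u$ maps the interior of $A'$ into one component $O$ of $h^{-1}(\operatorname{int}B_i)$, and it maps the end points of $A'$ to distinct points of $\overline O\setminus O$. We take $D=\overline O$.

Let $r_i\geq1$ bound the number of crossings of $B_i$ by $h$, and choose $G_i$ so that they are all longer than $2\cdot5^{-G_i}$. These choices depend only on $h$. Given $j$, choose $N$ as in \eqref{eq:size}, and let $L\geq Nr_1\cdots r_j$. By downward induction on $i$, every crossing by $h\circ u$ that is $L$-rich for $(B_i,\dots,B_j)$ is a crossing by $u$ that is $N$-rich for some $(D_i,\dots,D_j)$, where each $D_l$ is a crossing of $B_l$ by $h$. For the inductive step, note that there are at most $r_1\cdots r_j$ possible tuples $(D_{i+1},\dots,D_j)$, so $N$ of the $L$ subcrossings share the same tuple. The case $i=0$, together with the claim for $v=h\circ u$, proves the lemma.
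\end{proof}

\section{The continua}\label{sec:continua}

Fix an analytic equivalence relation $E$ on $2^\N$. We write $a|n$ for the first $n$ terms of a sequence $a$. The following is the normal form of Louveau and Rosendal \cite[Theorem 2.4]{LR}, which holds for every analytic quasi-order.

\begin{theorem}\label{theo:LR}
There is a set $\T$ of triples $(\sigma,\sigma',s)$, where $\sigma,\sigma'\in\{0,1\}^n$ and $s\in\N^n$ for some $n\in\N$, that is closed under taking initial segments and has the following properties:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $a\E b$ if and only if there is $\beta\in\N^\N$ with $(a|n,b|n,\beta|n)\in\T$ for all $n$;
\item if $(\sigma,\sigma',s)\in\T$ and $s\leq s'$ termwise, then $(\sigma,\sigma',s')\in\T$;
\item $(\sigma,\sigma,s)\in\T$ whenever $\sigma$ and $s$ have the same length;
\item if $(\sigma,\sigma',s)\in\T$ and $(\sigma',\sigma'',s')\in\T$, then $(\sigma,\sigma'',s+s')\in\T$.
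\end{enumerate}
\end{theorem}

List the finite binary sequences as $\sigma_1,\sigma_2,\dotsc$. For $a\in2^\N$ and $k\geq1$, define a tree of finite height by
\[
S(a,k)=\bigcup_{n\leq\operatorname{length}(\sigma_k)}\{s\in\N^n:(\sigma_k|n,a|n,s)\in\T\}.
\]
Let $\nu_1=0$, and let $\nu_k=2^{k!}$ for $k\geq2$. Define a continuous function $u_a:[0,\infty)\to I$ by
\begin{equation}\label{eq:u}
u_a(t)=Z_{S(a,k),\,2k+1}(\cos\pi t),\quad\text{for}\quad\nu_k\leq t\leq\nu_{k+1}.
\end{equation}
Note that $u_a(n)=(-1)^n$ for $n\in\N$.

Put $x(t)=1/(1+|t|)$. We treat three versions of the construction together. Each has a parameter interval $P$ and a width $w:P\to[0,1]$.
\begin{itemize}
\item In the \emph{thin} version, $P=[0,\infty)$ and $w(t)=0$.
\item In the \emph{thick} version, $P=[0,\infty)$ and $w(t)=x(t)$.
\item In the \emph{looped} version, $P=\R$ and $w(t)=x(t)(1-x(t))$, and we set $u_a(t)=1+2w(t)$ for $t<0$.
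\end{itemize}
Let $R=\{0\}\times I$, and define
\[
p_a(t,s)=(x(t),\,u_a(t)+s\,w(t)),\qquad H_a=R\cup p_a(P\times[0,1]).
\]
We call $p_a(\{t\}\times[0,1])$ the \emph{section at $t$}. Sections at different parameters are disjoint. In the looped version this holds because, for $t>0$, the section at $t$ has heights at most $1+w(t)$ and the section at $-t$ has heights at least $1+2w(t)$.

The set $H_a$ is the closure of $p_a(P\times[0,1])$, so it is a continuum, and so is $K(a,b)=H_a\cup(-H_b)$. In the thin version $K(a,b)$ has the form required by Theorem~\ref{theo:thin}. In the other two it is the closure of its interior, and in the thick version it satisfies (a) of Theorem~\ref{theo:main}. In the looped version the sections converge to the point $(0,1)$ as $t\to-\infty$, so $K(a,b)$ is arcwise connected.

For $\delta>0$, the part of $H_a$ in $\{x\geq\delta\}$ depends on only finitely many terms of $a$. The closure of the remaining part tends to $R$ as $\delta\to0$, uniformly in $a$. Hence $a\mapsto H_a$ is continuous.

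In the next two sections $a$ and $b$ are fixed, and we write
\[
K=K(a,b),\quad u_+=u_a,\quad u_-=u_b,\quad p_+=p_a,\quad p_-=-p_b,\quad U_\pm=p_\pm(P\times[0,1]).
\]
The sets $U_\pm$ are open in $K$. The maps $p_\pm:P\times[0,1]\to U_\pm$ are proper surjections, and so are quotient maps.

\section{Constructing transitive maps}\label{sec:exist}

We use the following theorem from \cite{AKLS}.

\begin{theorem}\label{theo:AKLS}
Let $\Psi$ be a transitive map of a compact metric space $X$, not all of whose orbits are dense. Then there is a continuous function $\gamma:X\times[0,1]\to[0,1]$ such that $(\xi,s)\mapsto(\Psi(\xi),\gamma(\xi,s))$ is a transitive map of $X\times[0,1]$.
\end{theorem}

\begin{proposition}\label{prop:exist}
If $a\E b$, then there are a triangular map $F:Q_2\to Q_2$ and a point $z\in K$ with $\omega_F(z)=K$.
\end{proposition}
\begin{proof}
By (1) and (2) of Theorem~\ref{theo:LR}, there is $\beta\in\N^\N$, with $\beta_0\geq1$, such that $(a|n,b|n,\beta|n)$ and $(b|n,a|n,\beta|n)$ lie in $\T$ for all $n$. By (4), adding $\beta$ takes each of $S(a,k)$ and $S(b,k)$ into the other. Put $h=h_\beta$.

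Suppose that $n\in\N$ and $[n,n+1]\subset[\nu_k,\nu_{k+1}]$. Let $\chi$ be the map given by Lemma~\ref{lem:lift} for $S=S(a,k)$, $S'=S(b,k)$ and $L=2k+1$. Define $\phi_+:[n,n+1]\to[n,n+1]$ by $\cos\pi\phi_+(t)=\chi(\cos\pi t)$. Define $\phi_-$ in the same way, with $a$ and $b$ exchanged. We obtain continuous maps of $[0,\infty)$, which fix the integers and satisfy
\begin{equation}\label{eq:semi}
h\circ u_\pm=u_\mp\circ\phi_\pm\quad\text{on }[0,\infty).
\end{equation}
In the looped version, extend $\phi_\pm$ to odd functions on $\R$. Let $Y=P\times\{+,-\}$, and define $\Phi:Y\to Y$ by $\Phi(t,\pm)=(\phi_\pm(t),\mp)$.

We first show that
\begin{equation}\label{eq:trap}
\text{if $W\subset Y$ is non-empty and $\Phi(W)\subset\operatorname{int}W$, then $W=Y$.}
\end{equation}
Use the coordinate $\cos\pi t$ on each interval between consecutive integers. In this coordinate $\Phi$ is a gap map followed by $\mu^{\beta_0}$. Since $\beta_0\geq1$, every gap is eventually mapped to an integer, and every cylinder is eventually mapped onto the whole unit interval. Now $W$ has interior points, so it meets a gap, and hence it contains a neighbourhood of an integer $n$ in one copy of $P$. It therefore contains a cylinder in each unit interval adjacent to $n$, and so it contains these unit intervals, in both copies of $P$. Hence it contains neighbourhoods of the adjacent integers, and \eqref{eq:trap} follows by induction.

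Next we perturb $\Phi$ to a transitive map. Divide $P$ into compact intervals, called \emph{cells}, using a locally finite set of points that includes the integers of $P$. In the looped version we take this set to be symmetric about $0$. Use the same cells in both copies of $P$. For a cell $\Delta\subset Y$, let $\Delta^*$ be the union of the cells that meet $\Phi(\Delta)$. This is a compact interval whose interior, relative to $Y$, contains $\Phi(\Delta)$. By uniform continuity on compact sets, we can choose the cells so small that
\begin{equation}\label{eq:osc}
\text{the oscillations of $u_+$ and $u_-$ on $\Delta^*$ tend to $0$ as $\min\Delta\to+\infty$.}
\end{equation}

On each cell $\Delta$, choose a piecewise linear map $\Psi:\Delta\to\Delta^*$ that agrees with $\Phi$ at the end points. We require that it has at least three linear pieces, that all slopes have modulus at least $8$, and that every piece other than the first and last is mapped onto $\Delta^*$. Call these inner pieces \emph{full}. Write $\Psi(t,\pm)=(\psi_\pm(t),\mp)$. In the looped version we make the choices symmetrically, so that $\psi_\pm$ are odd.

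Let $A\subset Y$ be a non-degenerate compact interval. If $A$ contains no full piece, then it is covered by at most four pieces, so $\Psi(A)$ is at least twice as long as $A$. Every interval of length $2$ contains a cell, and so a full piece. Hence some image of $A$ contains a cell. Let $W$ be the union of all cells that are contained in some image of $A$. Since $\Psi(\Delta)=\Delta^*$, we have $\Phi(W)\subset\operatorname{int}W$, and so $W=Y$ by \eqref{eq:trap}.

As $|\psi_\pm(t)-t|\leq2$, the map $\Psi$ extends continuously to the one-point compactification $X$ of $Y$, fixing $\infty$. We have just shown that this extension is transitive. Let $\gamma$ be given by Theorem~\ref{theo:AKLS}, and define $F:K\to K$ by
\[
F(p_\pm(t,s))=p_\mp\big(\psi_\pm(t),\gamma((t,\pm),s)\big),\qquad F(0,y)=(0,-h(y)).
\]
This is well defined, because $w(t)=0$ implies that $w(\psi_\pm(t))=0$. It is continuous on $U_\pm$, because $p_\pm$ are quotient maps, and its restriction to $R$ is continuous.

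Suppose that $z_i=p_+(t_i,s_i)\to(0,y)$. Passing to subsequences, we can assume that $t_i\to+\infty$ or $t_i\to-\infty$. In the first case $u_+(t_i)\to y$, and \eqref{eq:semi} and \eqref{eq:osc} give $u_-(\psi_+(t_i))\to h(y)$. Hence $F(z_i)\to(0,-h(y))$. In the second case $y=1$ and $\psi_+(t_i)\to-\infty$, so $F(z_i)\to(0,-1)=F(0,1)$. Since $h$ is odd, the same argument applies to sequences in $U_-$. Thus $F$ is continuous.

Take an orbit in $X\times[0,1]$ whose $\omega$-limit set is the whole space. It avoids the invariant set $\{\infty\}\times[0,1]$, so the maps $p_\pm$ carry it to an orbit of $F$ whose $\omega$-limit set is $K$.

Finally, the first coordinate of $F(z)$ depends only on the first coordinate of $z$; in the looped version this is because $x$ is even and $\psi_\pm$ are odd. By compactness of $K$ we obtain a continuous map $f_1$ of $[-1,1]$. Extend $f_1$ to $[-2,2]$, and extend the second coordinate of $F$ to $Q_2$ by the Tietze theorem. The result is the required triangular map.
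\end{proof}

\section{Obstructions to transitivity}\label{sec:obstruct}

This section is devoted to the following converse.

\begin{proposition}\label{prop:obstruct}
If $K$ admits a transitive map, then $a\E b$.
\end{proposition}

Define $\tau:K\to[0,\infty)$ by $\tau(p_\pm(t,s))=\max\{t,0\}$ and $\tau=0$ on $R$. For $l\geq0$, let $K_l=\{z\in K:\tau(z)\leq l\}$. Put $V_\pm=U_\pm\cup\{(0,\pm1)\}$ in the looped version, and $V_\pm=U_\pm$ otherwise. The sets $V_+$ and $V_-$ are disjoint. Each $K_l$ is the union of the three locally connected continua $R$, $V_+\cap K_l$ and $V_-\cap K_l$, and $\tau$ is continuous on $K_l$.

\begin{lemma}\label{lem:small}
If $A\subset K$ is connected and has diameter less than $1$, then $\tau$ varies by at most $4$ on $A$.
\end{lemma}
\begin{proof}
We can assume that $A$ contains a point $p_+(t,s)$ with $t\geq3$, the case of $p_-$ being similar. Sections at consecutive positive integers are at least distance $1$ apart. So there are integers $n_1\in[t-2,t)$ and $n_2\in(t,t+2]$ whose sections miss $A$. The set $p_+((n_1,n_2)\times[0,1])$ is open in $K$, and its boundary in $K$ lies in these two sections. Hence it contains $A$.
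\end{proof}

A locally connected continuum is a finite union of connected sets of small diameter. So every locally connected continuum in $K$ lies in some $K_l$. In particular, $\tau$ is continuous along every path in $K$, and every path in $V_+\cup V_-$ lies in one of these two sets.

For the rest of this section, $f:K\to K$ is transitive. Then $f$ is surjective, and
\begin{equation}\label{eq:T}
\text{$f$ maps no non-empty open set into a closed set $K'\ne K$ with $f(K')\subset K'$.}
\end{equation}
By the previous paragraph, each $f(K_l)$ lies in some $K_{l'}$.

\begin{lemma}\label{lem:swap}
We have $f(R)\subset R$, $f(V_+)\subset V_-$ and $f(V_-)\subset V_+$.
\end{lemma}
\begin{proof}
Choose points $z_i$ with $\tau(f(z_i))\to\infty$. Then $\tau(z_i)\to\infty$. Let $A_i$ be a set of the form $p_\pm([n,n+1]\times[0,1])$ that contains $z_i$. Then $A_i\to R$, so $f(A_i)\to f(R)$. Let $l$ be any number greater than the maximum of $\tau$ on $f(R)$. The compact set $\{\tau=l\}$ misses $f(R)$, so it misses $f(A_i)$ for large $i$. As $f(A_i)$ is path connected, $\tau>l$ on $f(A_i)$ for large $i$. Thus $f(R)$ lies within distance $x(l)$ of the vertical axis. Letting $l\to\infty$, we obtain $f(R)\subset R$.

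Suppose that $z\in U_+$ and $f(z)\notin V_+\cup V_-$. Some $K_l$ is a neighbourhood of $z$, and $f(K_l)\subset K_{l'}$ for some $l'$. The set $K_{l'}\setminus(V_+\cup V_-)$ is open in $K_{l'}$ and lies in $R$. So $f$ maps a neighbourhood of $z$ into $R$, contrary to \eqref{eq:T}. Hence the path connected set $f(U_+)$ lies in one of $V_+$ and $V_-$. In the looped version $f(0,1)$ lies in the same set, because $(0,1)$ is in the closure of $U_+\cap K_0$ and the sets $V_\pm\cap K_{l'}$ are closed. If $f(V_+)\subset V_+$, then $f(H_a)\subset H_a$, again contrary to \eqref{eq:T}. So $f(V_+)\subset V_-$, and similarly $f(V_-)\subset V_+$.
\end{proof}

Let $M_\pm(t)$ be the maximum of $\tau\circ f$ on $V_\pm\cap K_t$. Continuity of $f$ gives an upper bound for these functions, and transitivity then gives a lower bound.

\begin{lemma}\label{lem:speed}
There is a positive integer $\alpha$ such that $t^{1/\alpha}<M_+(t)\leq t^\alpha$ for all sufficiently large $t$.
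\end{lemma}
\begin{proof}
Choose $j$ such that $f$ maps sets of diameter at most $4\cdot5^{-j}$ to sets of diameter less than $1$. Suppose that $n\in\N$ and $x(n)\leq5^{-j}$. If $[n,n+1]\subset[\nu_k,\nu_{k+1}]$, then $2k+1\leq2n+3$. By Lemma~\ref{lem:count}, we can divide $[n,n+1]$ into at most $(2n+3)^{\alpha_j}$ compact intervals $\Lambda$ such that each set $p_\pm(\Lambda\times[0,1])$ has diameter at most $4\cdot5^{-j}$. Applying Lemma~\ref{lem:small} to the images of these sets in turn, we find that
\[
M_\pm(n+1)\leq M_\pm(n)+4(2n+3)^{\alpha_j}.
\]
Hence there is a positive integer $\alpha$ such that $M_\pm(t)\leq t^\alpha$ for $t\geq2$.

If $M_-(M_+(t))\leq t$ for some $t>0$, then, by Lemma~\ref{lem:swap}, $f$ maps the closed set
\[
(V_+\cap K_t)\cup(V_-\cap K_{M_+(t)})
\]
into itself. This set has interior points in $K$, which contradicts \eqref{eq:T}. So $M_-(M_+(t))>t$ for all $t>0$. It follows that $M_+(t)\to\infty$, and that $M_+(t)^\alpha>t$ for large $t$.
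\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruct}]
Define $h:I\to I$ by $f(0,y)=(0,-h(y))$, and let $G_1,G_2,\dots$ be given by Lemma~\ref{lem:pull}. The function
\[
\phi(t)=\tau(f(p_+(t,0))),\quad t\geq0,
\]
is continuous. When $\phi(t)>0$, we have $f(p_+(t,0))=p_-(\phi(t),s)$ for some $s$. Also, $p_+(t,0)$ is at distance $x(t)$ from $(0,u_a(t))$. Uniform continuity of $f$ therefore gives
\begin{equation}\label{eq:approx}
|h(u_a(t))-u_b(\phi(t))|\to0\quad\text{as}\quad\min\{t,\phi(t)\}\to\infty.
\end{equation}

We claim that, for every sufficiently large $k$, there are an integer $m$ and a compact interval $A$ such that
\begin{equation}\label{eq:block}
A\subset[\nu_k,\nu_{k+1}]\quad\text{and}\quad\phi(A)=[m,m+1]\subset[\nu_k,\nu_{k+1}].
\end{equation}
Take $m=\nu_k^\alpha+1$. Since $\nu_{k+1}=\nu_k^{k+1}$, Lemma~\ref{lem:speed} shows that, for large $k$,
\[
M_+(\nu_k)<m,\qquad M_+(\nu_{k+1})>m+5,\qquad m+1\leq\nu_{k+1}.
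\]
So $\phi(\nu_k)<m$, and there is a point $z=p_+(t,s)$ with $\nu_k<t\leq\nu_{k+1}$ and $\tau(f(z))>m+5$. For large $k$ the image of the section containing $z$ has diameter less than $1$, so $\phi(t)>m+1$ by Lemma~\ref{lem:small}. We can take $A$ to be a crossing of $[m,m+1]$ by $\phi$ in $[\nu_k,t]$.

Now fix $j\geq1$. There are arbitrarily large $k$ for which $\sigma_k$ is an initial segment of $b$ of length at least $j$. For these $k$, the tree $S(b,k)$ contains the sequence of $j$ zeros, by Theorem~\ref{theo:LR}(3). Let $A$ be as in \eqref{eq:block}, and put $\kappa=\cos\pi\phi$, so that $\kappa(A)=I$. If $k$ is large enough, then \eqref{eq:u} and \eqref{eq:approx} give
\[
|h\circ u_a-Z_{S(b,k),\,2k+1}\circ\kappa|<5^{-j-1}\quad\text{on }A,
\]
and Lemma~\ref{lem:pull} applies with $L=2k+1$. Thus $A$ contains a crossing by $u_a$ that is $N$-rich for $(D_0,\dots,D_j)$, where the intervals $D_i\subset I$ and the integer $N$ satisfy \eqref{eq:size}.

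This crossing has no integer in its interior, because $u_a=\pm1$ at integers. So $t\mapsto\cos\pi t$ carries it homeomorphically to an $N$-rich crossing by $Z_{S(a,k),\,2k+1}$. By Lemma~\ref{lem:read}, the tree $S(a,k)$ contains a sequence $(g_1,\dots,g_j)$ with $g_i<G_i$ for each $i$. Since $\sigma_k|j=b|j$, this means that
\[
(b|j,\,a|j,\,(g_1,\dots,g_j))\in\T.
\]
The bounds $G_i$ do not depend on $j$. By K\"onig's lemma there is $\beta\in\N^\N$ with $(b|j,a|j,\beta|j)\in\T$ for all $j$. Hence $b\E a$, and so $a\E b$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Use the thick version for (a) and the looped version for (b). The geometric assertions were checked in Section~\ref{sec:continua}. Proposition~\ref{prop:exist} shows that (i) implies (iii), which implies (iv). Suppose that $K(a,b)=\omega_f(z)$. Since $K(a,b)$ has interior points in the plane, the orbit of $z$ enters it, and so the restriction of $f$ to $K(a,b)$ is transitive. Thus (iv) implies (ii). Finally, (ii) implies (i) by Proposition~\ref{prop:obstruct}.
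\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:thin}]
Use the thin version. By Propositions~\ref{prop:exist} and~\ref{prop:obstruct}, we need only show that (iii) implies (ii). Suppose that $K(a,b)=\omega_f(x_0,y_0)$, where $f$ is triangular with first coordinate $f_1$. Then $\omega_{f_1}(x_0)=[-1,1]$, so some iterate $x_1$ of $x_0$ lies in $[-1,1]$. Choose $z\in K(a,b)$ with first coordinate $x_1$. Then $\omega_f(z)$ is a closed subset of $K(a,b)$ that projects onto $[-1,1]$. There is just one point of $K(a,b)$ above each non-zero $x\in[-1,1]$, and these points are dense in $K(a,b)$. Hence $\omega_f(z)=K(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:complete}]
The continua form a closed family, so the families in question are analytic, by the observation in the introduction. Let $\mathcal A\subset2^\N$ be a complete analytic set, and fix $b\in\mathcal A$. Declare two points to be $E$-equivalent if they are equal or both lie in $\mathcal A$. This is an analytic equivalence relation. In the looped version, $a\mapsto K(a,b)$ is a continuous map into the arcwise connected continua. By Theorem~\ref{theo:main}, $\mathcal A$ is the preimage both of the $\omega_2$-sets and of the triangular $\omega_2$-sets. This proves all the assertions for $d=2$.

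For $d>2$, take $R=\{0\}\times I\times\{0\}^{d-2}$ and replace $p_a$ by
\[
p_a(t,s_1,\dots,s_{d-1})=\big(x(t),\,u_a(t)+s_1w(t),\,s_2w(t),\dots,s_{d-1}w(t)\big),\quad s_i\in[0,1].
\]
Then $K(a,b)$ is an arcwise connected continuum with interior points in $\R^d$, and it depends continuously on $a$. In the proof of Proposition~\ref{prop:exist}, apply Theorem~\ref{theo:AKLS} $d-1$ times. This is possible because the set of points over $\infty$ remains invariant. The same formula then defines a transitive map of $K(a,b)$, which extends to $Q_d$ by the Tietze theorem. The sections are now cubes of diameter at most $d\,x(t)$. The only change needed in Section~\ref{sec:obstruct} is to assume that $d\,x(n)\leq5^{-j}$ in the proof of Lemma~\ref{lem:speed}. So $K(a,b)$ is an $\omega_d$-set if and only if $a\in\mathcal A$, as required.
\end{proof}

\end{document}
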